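\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\rd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of error and complexity bounds for SDEs]
{A short proof of the error and complexity bounds for SDEs driven by countably dimensional Wiener process and Poisson random measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Przyby{\l}owicz, Sobieraj and St\k{e}pie\'n proved that the truncated dimension randomized Euler scheme with $n$ steps and $M$ Wiener coordinates has $L^p(\Omega)$-error $O(n^{-\min\{\varrho_1,\varrho_2,1/p\}}+\delta(M))$. We give a short proof of this theorem under the same assumptions. It consists of one application of It\^o's formula, one variance computation and an induction. It needs no Burkholder or Kunita inequality, no auxiliary equation and no moment bound for the scheme. We also obtain the lower error bounds of the same authors, and hence their complexity bounds, from a single finite family of inputs.
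\newline\newline
\textbf{Key words:} countably dimensional Wiener process, Poisson random measure, randomized Euler algorithm, It\^o's formula, lower error bounds, complexity
\newline\newline
\textbf{MSC 2010:} 65C30, 68Q25
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the strong approximation of $X(T)$, where
\begin{equation}\label{sde}
\left\{\begin{array}{l}
\displaystyle \rd X(t)=a(t,X(t))\rd t+b(t,X(t))\rd W(t)+\int_{\cale}c(t,X(t-),y)N(\rd y,\rd t),\quad t\in[0,T],\\
X(0)=\eta .
\end{array}\right.
\end{equation}
Here $X$ takes values in $\R^d$, $W=[W_1,W_2,\ldots]^T$ is a sequence of independent scalar Wiener processes, and $\cale=\R^{d'}\setminus\{0\}$. The Poisson random measure $N$ is independent of $W$ and has intensity $\nu(\rd y)\rd t$, with $0<\lambda=\nu(\cale)<+\infty$. The coefficients are Lipschitz in space, and the drift is merely measurable in time.

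Such a drift is handled by sampling it at random times. This was done for ODEs in \cite{Stengle}, \cite{JN}, \cite{KW17}, and for SDEs with finite dimensional Wiener noise in \cite{PM14}, \cite{KW19}. For equation \eqref{sde}, Przyby{\l}owicz, Sobieraj and St\k{e}pie\'n \cite{PSS} introduced the truncated dimension randomized Euler scheme, bounded its $L^p(\Omega)$-error, and showed that it is optimal for $p=2$ in two classes of inputs. Later work on equations with jumps treats a multilevel version \cite{Sob}, a randomized Milstein scheme \cite{PSSz}, superlinear coefficients \cite{BF}, and time-inhomogeneous jump measures \cite{BM}.

The proof of the upper bound in \cite{PSS} passes through the solution of a truncated equation and through a time-continuous version of the scheme. It contains four Gronwall arguments, based on the Burkholder and Kunita inequalities, and it refers to \cite{PM14} for the randomized drift term. The lower bound is assembled from five lemmas, which draw on further results from the literature.

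The three theorems below are those of \cite{PSS}. Our contribution is their proofs, which are simpler in the following respects.
\begin{itemize}
\item The scheme is compared directly with $X$ at the grid points, and all consistency errors are evaluated along $X$. The truncated equation, the time-continuous scheme and the moments of the scheme never appear (Theorem \ref{thm_upper}).
\item The three coefficients are measured in one norm, and the jumps are left uncompensated in the equation. A single energy estimate then gives the moments of $X$, its increments, and the stability of the scheme (Lemma \ref{lem_energy}).
\item The randomized drift needs no martingale inequality. Its error is bounded pathwise and has conditional variance $O(1/n)$, and these two facts give exactly the required rate $n^{-1/p}$ (Proposition \ref{prop_quad}).
\item All four terms of the lower bound come from one application of Bessel's inequality (Theorem \ref{thm_lower}).
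\end{itemize}

The individual tools are classical. Applying It\^o's formula to $\|x\|^p$ is the usual way to obtain moment inequalities, see \cite{Kunita}, and bounds of the form \eqref{integral} below appear in \cite{PT}. Isolating a randomized Riemann sum along the exact solution and closing with a discrete Gronwall inequality is the strategy of \cite{KW17}, \cite{KW19}; see also \cite{PM14}. In \cite{KW17} that sum is estimated by the Burkholder--Davis--Gundy inequality. Averaging over signs is Bakhvalov's method, and functions vanishing at the nodes are a standard device for lower bounds, see \cite{Novak}, \cite{TWW}.

Section \ref{sec_prelim} fixes the assumptions and states two lemmas. Section \ref{sec_alg} contains the upper bound, and Section \ref{sec_lower} the lower bound and the complexity. The two lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec_prelim}

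We work on a complete probability space with a filtration $(\Sigma_t)_{t\ge0}$ satisfying the usual conditions. With respect to it, $W$ is a Wiener process and $N$ is a Poisson random measure. Put $\Sigma_\infty=\sigma(\bigcup_t\Sigma_t)$. The symbol $\|\cdot\|$ stands for the Euclidean norm and for the norm $(\sum_k\|x^{(k)}\|^2)^{1/2}$ of $x=(x^{(1)},x^{(2)},\ldots)\in\ell^2(\R^d)$. For $\varphi:\cale\to\R^d$ we write $\|\varphi\|_\nu=(\int_\cale\|\varphi(y)\|^p\nu(\rd y))^{1/p}$.

Fix $p\in[2,+\infty)$, $C,D,L>0$, $\varrho_1,\varrho_2\in(0,1]$, and a positive sequence $(\delta(k))_{k\ge1}$ strictly decreasing to zero. As in \cite{PSS}, the class $\calf$ consists of all $(a,b,c,\eta)$ with Borel functions
\[
a:[0,T]\times\R^d\to\R^d,\quad b:[0,T]\times\R^d\to\ell^2(\R^d),\quad c:[0,T]\times\R^d\times\R^{d'}\to\R^d
\]
such that, for all $s,t\in[0,T]$, $x,x'\in\R^d$ and $k\in\mathbb{N}$:
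\begin{itemize}
\item[(A)] $\|a(t,0)\|\le D$ and $\|a(t,x)-a(t,x')\|\le L\|x-x'\|$.
\item[(B)] $\|b(0,0)\|\le D$, $\|b(t,x)-b(t,x')\|\le L\|x-x'\|$, and
\[
\|b(t,x)-b(s,x)\|\le L(1+\|x\|)|t-s|^{\varrho_1},\qquad \|b(t,x)-b^k(t,x)\|\le C(1+\|x\|)\delta(k),
\]
where $b^k=(b^{(1)},\ldots,b^{(k)},0,0,\ldots)$.
\item[(C)] $\|c(0,0,\cdot)\|_\nu\le D$, $\|c(t,x,\cdot)-c(t,x',\cdot)\|_\nu\le L\|x-x'\|$, and
\[
\|c(t,x,\cdot)-c(s,x,\cdot)\|_\nu\le L(1+\|x\|)|t-s|^{\varrho_2}.
\]
\item[(J)] $\eta$ is $\Sigma_0$-measurable and $\|\eta\|_{L^p(\Omega)}\le D$.
\end{itemize}
For such data \eqref{sde} has a unique strong solution $X$, see \cite{CE}. We use only that $X$ is adapted, c\`adl\`ag, and satisfies \eqref{sde}. The letter $K$ denotes constants that depend only on $p,T,\lambda,C,D,L$ and may change from line to line.

For a triple $g=(g_1,g_2,g_3)$ with $g_1\in\R^d$, $g_2\in\ell^2(\R^d)$ and $g_3:\cale\to\R^d$, set
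\[
|g|=\|g_1\|+\|g_2\|+\|g_3\|_\nu .
\]
An \emph{integrand} is a predictable process $g(s)$ of such triples for which $s\mapsto|g(s)|$ is almost surely bounded on $[0,T]$. Its integral is
\[
I_t(g)=\int_0^tg_1(s)\rd s+\sum_{k\ge1}\int_0^tg_2^{(k)}(s)\rd W_k(s)+\int_0^t\!\int_\cale g_3(s,y)N(\rd y,\rd s).
\]
Let $f(t,x)=(a(t,x),b(t,x),c(t,x,\cdot))$ and $\Lambda_0=3D+3L(1+T)$. By (A)--(C),
\begin{equation}\label{lip}
|f(t,x)-f(t,x')|\le3L\|x-x'\|,\qquad |f(t,x)|\le\Lambda_0(1+\|x\|).
\end{equation}
A c\`adl\`ag path has countably many jumps, so $X(s)$ and $X(s-)$ are interchangeable in integrals with respect to $\rd s$ and $\rd W$. Hence \eqref{sde} reads
\[
X(t)=\eta+I_t\big(f(\cdot,X(\cdot-))\big).
\]

The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem_energy}
Let $g$ be an integrand and let $U(t)=U(0)+I_t(g)$, where $U(0)$ is $\Sigma_0$-measurable. Suppose that $|g(s)|\le\Lambda\|U(s-)\|+r(s)$ on $(0,T]$ for a constant $\Lambda\ge0$ and a predictable process $r\ge0$. Then, with $\mu=(p^2+1+\lambda)(2+2\Lambda)^p$,
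\[
\E\|U(t)\|^p\le e^{\mu T}\Big(\E\|U(0)\|^p+\mu\int_0^t\E\, r(s)^p\rd s\Big),\qquad t\in[0,T].
\]
\end{lemma}

Taking $U(0)=0$, $\Lambda=0$ and $r=|g|$, we get for every integrand
\begin{equation}\label{integral}
\E\|I_t(g)\|^p\le K\int_0^t\E|g(s)|^p\rd s .
\end{equation}

\begin{lemma}\label{lem_sol}
For all $s,t\in[0,T]$ we have $\E\|X(t)\|^p\le K$ and $\E\|X(t)-X(s)\|^p\le K|t-s|$.
\end{lemma}

\section{Truncated dimension randomized Euler algorithm}\label{sec_alg}

Let $M,n\in\mathbb{N}$, $h=T/n$ and $t_j=jh$. Let $\theta_0,\ldots,\theta_{n-1}$ be independent, with $\theta_j$ uniform on $[t_j,t_{j+1}]$, and let this family be independent of $\Sigma_\infty$. The scheme of \cite{PSS} is $Y_0=\eta$,
\begin{equation}\label{scheme}
\begin{split}
Y_{j+1}=Y_j+h\,a(\theta_j,Y_j)&+b^M(t_j,Y_j)\big(W(t_{j+1})-W(t_j)\big)\\
&+\int_{(t_j,t_{j+1}]}\int_\cale c(t_j,Y_j,y)N(\rd y,\rd s).
\end{split}
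\end{equation}
The last term is the finite sum of $c(t_j,Y_j,\xi)$ over the marks $\xi$ of the jumps in $(t_j,t_{j+1}]$. The output is $\bar X^{RE}_{M,n}=Y_n$.

\begin{theorem}\label{thm_upper}
There is a constant $K$, depending only on $p,T,\lambda,C,D,L$, such that for all $M,n\in\mathbb{N}$ and all $(a,b,c,\eta)\in\calf$
\[
\|X(T)-\bar X^{RE}_{M,n}\|_{L^p(\Omega)}\le K\Big(n^{-\min\{\varrho_1,\varrho_2,1/p\}}+\delta(M)\Big).
\]
\end{theorem}

We first bound the error caused by sampling the drift. Write $X_j=X(t_j)$ and
\[
\zeta_j=\int_{t_j}^{t_{j+1}}\big(a(s,X_j)-a(\theta_j,X_j)\big)\rd s,\qquad Q_k=\sum_{j<k}\zeta_j .
\]

\begin{proposition}\label{prop_quad}
For $k=0,\ldots,n$ we have $\E\|Q_k\|^p\le K/n$.
\end{proposition}

\begin{proof}
Put $B_j=2\Lambda_0(1+\|X_j\|)$ and $B=(\frac1n\sum_{j<n}B_j^2)^{1/2}$. By \eqref{lip}, $\|\zeta_j\|\le hB_j$. The $\theta_j$ are independent of $X$, so conditionally on $X$ the $\zeta_j$ are independent and centred. Therefore
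\[
\|Q_k\|\le h\sum_{j<n}B_j\le TB,\qquad \E\big(\|Q_k\|^2\,\big|\,X\big)\le h^2\sum_{j<n}B_j^2=\frac{(TB)^2}{n}.
\]
Since $\|Q_k\|^p\le(TB)^{p-2}\|Q_k\|^2$, it follows that $\E\|Q_k\|^p\le T^p\,\E B^p/n$. Finally, $\E B^p\le\frac1n\sum_{j<n}\E B_j^p\le K$ by Jensen's inequality and Lemma \ref{lem_sol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
Adjoin $\theta_0,\ldots,\theta_{n-1}$ to $\Sigma_0$ and take the usual augmentation. By independence, $W$ and $N$ remain a Wiener process and a Poisson random measure, and the integrals in \eqref{sde} are unchanged. Thus \eqref{integral} holds in the new filtration, to which the scheme is adapted.

Put $\varepsilon=n^{-\min\{\varrho_1,\varrho_2,1/p\}}+\delta(M)$ and $u_j=\E\|X_j-Y_j\|^p$. The coefficients used in step $j$ are
\[
f_j(x)=\big(a(\theta_j,x),\,b^M(t_j,x),\,c(t_j,x,\cdot)\big),
\]
and $f_j$ is $3L$-Lipschitz because truncation does not increase the $\ell^2$-norm. Define an integrand by setting, for $s\in(t_j,t_{j+1}]$,
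\begin{align*}
g(s)={}&\big[f(s,X(s-))-f(s,X_j)\big]+\big[f_j(X_j)-f_j(Y_j)\big]\\
&+\big(0,\ b(s,X_j)-b^M(t_j,X_j),\ c(s,X_j,\cdot)-c(t_j,X_j,\cdot)\big).
\end{align*}
This is $f(s,X(s-))-f_j(Y_j)$ with the term $a(s,X_j)-a(\theta_j,X_j)$ removed from its first component. Subtracting \eqref{scheme} from \eqref{sde} therefore gives
\begin{equation}\label{error}
X_k-Y_k=I_{t_k}(g)+Q_k .
\end{equation}
By \eqref{lip}, (B) and (C), for $s\in(t_j,t_{j+1}]$,
\[
|g(s)|\le3L\|X(s-)-X_j\|+3L\|X_j-Y_j\|+\big(Lh^{\varrho_1}+C\delta(M)+Lh^{\varrho_2}\big)(1+\|X_j\|).
\]
Since $1/n\le\varepsilon^p$, Lemma \ref{lem_sol} yields $\int_{t_j}^{t_{j+1}}\E|g(s)|^p\rd s\le Kh(\varepsilon^p+u_j)$. Now \eqref{error}, \eqref{integral} and Proposition \ref{prop_quad} give
\[
u_k\le K\varepsilon^p+Kh\sum_{j<k}u_j,\qquad k=0,\ldots,n.
\]
By induction, $u_k\le K\varepsilon^p(1+Kh)^k$; in particular each $u_k$ is finite. Hence $u_n\le Ke^{KT}\varepsilon^p$.
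\end{proof}

\begin{remark}
The crude step $\|Q_k\|^p\le(TB)^{p-2}\|Q_k\|^2$ costs nothing in the class $\calf$, because the jumps already limit the scheme to the rate $1/p$ (compare the experiments in \cite{BM}). Indeed, take $d=1$, $a=b=0$, $\eta=D$ and $c(t,x,y)=\alpha x$ with $\alpha=L\lambda^{-1/p}$. With probability $e^{-\lambda T}(\lambda T)^2/(2n)$ there are exactly two jumps in $[0,T]$ and both fall in the same step. On this event $X(T)-Y_n=D(1+\alpha)^2-D(1+2\alpha)=D\alpha^2$. For the special case $c=0$, a better rate is given in \cite[Proposition 2]{PSS}. It is not part of Theorem \ref{thm_upper}, and we do not reprove it.
\end{remark}

\section{Lower error bounds and complexity}\label{sec_lower}

Following \cite{PSS}, we consider two subclasses of $\calf$, each with an observed jump process $Z$.
\begin{itemize}
\item In $\calg_1$ we have $c(t,x,y)=\bar c(t,x)\in\R^d$ and $Z(t)=N(\cale\times(0,t])$.
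\item In $\calg_2$ we have $c(t,x,y)=\bar c(t,x)y$ with $\bar c(t,x)\in\R^{d\times d'}$, and $Z(t)=\int_0^t\int_\cale yN(\rd y,\rd s)$. For this class it is assumed that $\int_\cale\|y\|^p\nu(\rd y)<+\infty$.
\end{itemize}

Fix $\kappa\ge1$; it is the constant implicit in the requirement of $O(n)$ evaluations in \cite{PSS}. An algorithm $\bar X\in\Phi_{M,n}$ receives $\eta$, the values of $(W_1,\ldots,W_M)$ and of $Z$ at no more than $\kappa n$ prescribed times each, and the values
\[
a(\tau_j,y_j),\quad b^M(s_j,z_j),\quad \bar c(q_j,v_j),\qquad j=0,\ldots,k-1,
\]
where $1\le k\le\kappa n$. The times $s_j,q_j$ are prescribed. The random vector $(\tau_j)$ is independent of $\Sigma_\infty$ and is the same for all inputs. The points $y_j,z_j,v_j$ are Borel functions of $\eta$, of the observed noise, and of the coefficient values with smaller index. The output is a Borel function of all the values received. The number of scalar evaluations is $O(Mn)$. The worst-case error is
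\[
e^{(p)}(\bar X,\calg_i)=\sup_{(a,b,c,\eta)\in\calg_i}\|X(T)-\bar X\|_{L^p(\Omega)} .
\]
In this section $\gamma=\min\{\varrho_1,\varrho_2,1/2\}$.

\begin{theorem}\label{thm_lower}
Let $i\in\{1,2\}$. There is $\hat C>0$, depending only on $\kappa$ and the parameters of $\calg_i$, such that for all $M,n\in\mathbb{N}$ and all $\bar X\in\Phi_{M,n}$
\[
e^{(p)}(\bar X,\calg_i)\ge\hat C\big(n^{-\gamma}+\delta(M)\big).
\]
\end{theorem}

\begin{proof}
Let $w(t)$ be the distance from $t$ to the set of the at most $2k$ times $s_j,q_j$. For $\varrho\in(0,1]$, the function $w^\varrho$ is $\varrho$-H\"older with constant $1$ and vanishes at these times. The set $\{w<T/(8k)\}$ has measure at most $T/2$, so
\begin{equation}\label{dist}
\int_0^Tw(t)^{2\varrho}\rd t\ge\frac T2\Big(\frac{T}{8k}\Big)^{2\varrho}.
\end{equation}
Choose a real function $\chi$ with $\int_\cale|\chi|^p\rd\nu=1$ that is constant if $i=1$ and linear if $i=2$. Split $[0,T]$ into disjoint intervals $J_1,\ldots,J_{2k}$ of equal length. Fix a unit vector $v\in\R^d$ and put $\beta=\min\{C,L,D/(1+T+\delta(1))\}$.

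To each $\sigma=(\sigma_0,\ldots,\sigma_{2k})\in\{-1,1\}^{2k+1}$ we assign the input with $\eta=0$ and
\begin{align*}
a&=\beta\sum_{l=1}^{2k}\sigma_l\mathbf{1}_{J_l}(t)\,v, & c&=\beta\sigma_0\,w(t)^{\varrho_2}\chi(y)\,v,\\
b^{(1)}&=\beta\sigma_0\,w(t)^{\varrho_1}v, & b^{(M+1)}&=\beta\sigma_0\,\delta(M)\,v,
\end{align*}
all other $b^{(m)}$ being zero. This input lies in $\calg_i$ by the choice of $\beta$; for the tail condition in (B), note that $\|b-b^m\|=\beta\delta(M)\le C\delta(m)$ if $m\le M$, and $b=b^m$ otherwise. The solution satisfies
\[
X(T)=\beta\Big(\sigma_0G+\frac{T}{2k}\sum_{l=1}^{2k}\sigma_l\Big)v,
\]
where
\[
G=\int_0^Tw^{\varrho_1}\rd W_1+\delta(M)W_{M+1}(T)+\int_0^T\!\int_\cale w(t)^{\varrho_2}\chi(y)N(\rd y,\rd t).
\]

Fix $\omega$. Every evaluation of $b^M$ or $\bar c$ returns zero. Every evaluation of $a$ reveals one sign, whose index is determined by $\tau_j(\omega)$ alone. Hence, as a function of $\sigma$, the output depends neither on $\sigma_0$ nor on at least $k$ of the other signs. Under the uniform measure on $\{-1,1\}^{2k+1}$ the signs are orthonormal, and the unobserved ones are orthogonal to the output. Bessel's inequality gives
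\[
2^{-(2k+1)}\sum_\sigma\|X(T)-\bar X\|^2\ge\beta^2\Big(G^2+k\Big(\frac T{2k}\Big)^2\Big).
\]
Take expectations and use $p\ge2$. The three terms of $G$ are independent, so bounding $\E G^2$ below by the variance of $G$ gives
\[
e^{(p)}(\bar X,\calg_i)^2\ge\beta^2\Big(\int_0^Tw^{2\varrho_1}\rd t+T\delta(M)^2+\int_\cale\chi^2\rd\nu\int_0^Tw^{2\varrho_2}\rd t+\frac{T^2}{4k}\Big).
\]
The claim follows from \eqref{dist} and $k\le\kappa n$.
\end{proof}

\subsection{Complexity bounds}
Let $p=2$, put $\delta^{-1}(x)=\min\{M\in\mathbb{N}:\delta(M)\le x\}$, and define
\[
\operatorname{comp}(\varepsilon,\calg_i)=\inf\big\{Mn:\ e^{(2)}(\bar X,\calg_i)\le\varepsilon\text{ for some }\bar X\in\Phi_{M,n}\big\}.
\]

\begin{theorem}\label{thm_comp}
Let $K\ge1$ and $\hat C$ be constants as in Theorems \ref{thm_upper} and \ref{thm_lower}. For $i=1,2$ and $\varepsilon\in(0,1)$,
\[
(\hat C/\varepsilon)^{1/\gamma}\,\delta^{-1}(\varepsilon/\hat C)\le\operatorname{comp}(\varepsilon,\calg_i)\le2\,(2K/\varepsilon)^{1/\gamma}\,\delta^{-1}\big(\varepsilon/(2K)\big).
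\]
\end{theorem}

\begin{proof}
On $\calg_i$ the last term of \eqref{scheme} equals $\bar c(t_j,Y_j)(Z(t_{j+1})-Z(t_j))$. Hence $\bar X^{RE}_{M,n}\in\Phi_{M,n}$, with $k=n$. By Theorem \ref{thm_upper}, its error is at most $\varepsilon$ for $n=\lceil(2K/\varepsilon)^{1/\gamma}\rceil$ and $M=\delta^{-1}(\varepsilon/(2K))$. Conversely, by Theorem \ref{thm_lower}, an error at most $\varepsilon$ forces both $\hat Cn^{-\gamma}\le\varepsilon$ and $\hat C\delta(M)\le\varepsilon$.
\end{proof}

\begin{remark}
The definition of complexity in \cite{PSS} also requires $\Omega(n)$ evaluations of the coefficients or of the Wiener process. The Euler scheme meets this requirement and the lower bound does not use it, so Theorem \ref{thm_comp} holds for that definition as well.
\end{remark}

\section{Conclusions}

The error bound for the truncated dimension randomized Euler scheme follows from the identity \eqref{error}. Its first term is controlled by It\^o's formula and its second by a variance. The resulting constant does not depend on $d$ or $d'$, and it depends on $\nu$ only through $\lambda$. The lower bound, which matches it for $p=2$, follows by averaging over signs. We have not addressed the conjecture in \cite{PSS} that the exponent $1/p$ also enters the lower bound for arbitrary algorithms.

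\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem_energy}]
The function $V(x)=\|x\|^p$ is of class $C^2$. Its gradient has norm $p\|x\|^{p-1}$, and its Hessian has operator norm $p(p-1)\|x\|^{p-2}$. Write $x=U(s-)$ and $g=g(s)$. The process $U$ has finitely many jumps, and It\^o's formula \cite[Chapter II]{Protter} gives
\[
V(U(t))=V(U(0))+\int_0^tH(s)\rd s+m(t),
\]
where
\begin{align*}
H(s)&=\langle\nabla V(x),g_1\rangle+\frac12\sum_{k\ge1}\big\langle\nabla^2V(x)g_2^{(k)},g_2^{(k)}\big\rangle+\int_\cale\big(V(x+g_3(y))-V(x)\big)\nu(\rd y),\\
m(t)&=\sum_{k\ge1}\int_0^t\langle\nabla V(x),g_2^{(k)}\rangle\rd W_k+\int_0^t\!\int_\cale\big(V(x+g_3(y))-V(x)\big)\big(N(\rd y,\rd s)-\nu(\rd y)\rd s\big).
\end{align*}
Put $R=\|x\|+|g|$, which is almost surely bounded on $[0,T]$. By Minkowski's inequality,
\[
\int_\cale V(x+g_3(y))\nu(\rd y)\le\big(\lambda^{1/p}\|x\|+|g|\big)^p\le(1+\lambda)R^p .
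\]
So the jump integrand in $m$ is almost surely integrable against $\nu(\rd y)\rd s$, and $m$ is a local martingale. Moreover, since $R\le(1+\Lambda)(\|x\|+r(s))$,
\[
H(s)\le\Big(p+\frac{p(p-1)}2+1+\lambda\Big)R^p\le\mu\big(V(x)+r(s)^p\big).
\]
The product rule now gives
\[
e^{-\mu t}V(U(t))\le V(U(0))+\mu\int_0^tr(s)^p\rd s+\int_0^te^{-\mu s}\rd m(s).
\]
The last term is a local martingale starting at zero. Stop along a localizing sequence for it, take expectations, and apply Fatou's lemma to the left-hand side. This proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_sol}]
By \eqref{lip}, Lemma \ref{lem_energy} applies to $U=X$ with $\Lambda=r=\Lambda_0$, which gives the first bound. For $s<t$ we have $X(t)-X(s)=I_t\big(\mathbf{1}_{(s,t]}f(\cdot,X(\cdot-))\big)$. Hence \eqref{integral}, \eqref{lip} and the first bound give
\[
\E\|X(t)-X(s)\|^p\le K\int_s^t\big(1+\E\|X(u)\|^p\big)\rd u\le K(t-s).\qedhere
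\]
\end{proof}

\end{document}
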